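\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Qdet}{Qdet}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\title{Characteristic polynomials in the orthogonal ensemble:\\ an elementary derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\'ezin and Hikami found that the $k$-point function of $\det(\la-X)$, for a Gaussian real symmetric $N\times N$ matrix $X$, equals an integral over $k\times k$ quaternionic matrices, and that the even functions have a universal Dyson limit. We give short proofs of both statements. The duality, including an external source, is read off from $2\times2$ determinants. The Dyson limit comes from a two-term recursion, produced by one integration by parts, which expresses every even correlation function through the Hermite kernel for every $N$. The asymptotics of the moments is a special case. No Grassmann or group integrals, Jack or skew-orthogonal polynomials, de Bruijn or Selberg integrals, or multidimensional saddle points are needed.
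\end{abstract}

\section{Introduction}

Real symmetric random matrices are the standard model for the levels of a complicated Hamiltonian with time-reversal symmetry. Their Gaussian ensemble (GOE) is usually harder to work with than its unitary counterpart (GUE). For products of characteristic polynomials, we show that the extra work is very small.

Let $X$ be real symmetric of size $N$, with probability density proportional to $\exp(-\frac N2\Tr X^2)$. Its limiting density of eigenvalues is $\rho(\la)=\sqrt{2-\la^2}/\pi$. We study
\begin{equation}
F_k(\la_1,\dots,\la_k)=\Big\langle\prod_{\al=1}^k\det(\la_\al-X)\Big\rangle .
\end{equation}
The main result of Br\'ezin and Hikami \cite{BH} has two parts. First, $F_k$ is an average over the symplectic ensemble (GSE) of size $k$, also when $X$ is coupled to a source. Second, when the $\la_\al$ lie within $O(1/N)$ of a point $\la$ of the bulk, the rescaled $F_{2k}$ has a limit which is universal, in the sense that it does not depend on $\la$. They computed this limit for two points and for coinciding points. Their tools were Grassmann variables, saddle points, and a terminating symplectic analogue of the Itzykson--Zuber formula (see also \cite{BH3}). That formula is not needed here, and we do not rederive it.

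Several other proofs have appeared since. Desrosiers \cite{D} obtained the duality for every Dyson index from an identity between radial Laplacians, together with the Dunkl transform. A diffusion method based on Grassmann variables is given in \cite{G}, and \cite{F} is a review. For the Dyson limit there are two routes. One applies steepest descent to the dual integrals of Selberg type \cite{DL}; it was simplified for the moments in \cite{SF}. The other starts from a Pfaffian formula for $F_{2k}$, as in Borodin and Strahov \cite{BS}, who took the limit at the centre of the spectrum for even $N$. The shortest derivation of the Pfaffian that we know \cite{KG} uses de Bruijn's integral and a Schur complement. It leaves a skew moment matrix, of different form for even and odd $N$. This matrix must then be inverted, usually by skew-orthogonal polynomials, and the resulting kernel summed.

Our main simplification is to replace all these steps by the recursion (\ref{hop}). It delivers the Pfaffian, its kernel and its normalization together, with no distinction of parity. For the duality we keep the heat-equation strategy of \cite{D}, but stay in the flat spaces of matrices, where neither radial operators nor a Dunkl transform are required.

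The final formulas are known, and some ingredients have precedents. The expansion (\ref{laplace}) is the dual Cauchy identity, used for the GUE in \cite{JKM}. Differentiation is a familiar way to undo the sign kernel of the GOE \cite{AFNM}. A selection rule like ours was found for the real Ginibre ensemble, by evaluating a Pfaffian, in \cite{SK}, and was used to sum characteristic polynomials in \cite{SS}. Hermite sums for the two-point function appear in \cite{APS}. We have not found the derivation through (\ref{hop}) in the literature.

We begin with the unitary case and then turn to the GOE. The results are stated together in Section 8.

\section{Review of the unitary case}

Let $p_n$ be the monic Hermite polynomials and put $\phi_n(x)=p_n(x)e^{-x^2/2}$. Then
\begin{equation}\label{herm}
\int\phi_n\phi_m=h_n\delta_{nm},\quad h_n=\frac{\sqrt\pi\,n!}{2^n},\qquad
\phi_n'=\frac n2\,\phi_{n-1}-\phi_{n+1}=n\phi_{n-1}-x\phi_n .
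\end{equation}
Write $\Delta(x)=\prod_{i<j}(x_j-x_i)$. Given $x_1,\dots,x_N$ and $y_1,\dots,y_m$, set $M=N+m$. The Vandermonde product of all $M$ variables is the determinant of $p_0,\dots,p_{M-1}$ at these points. Its Laplace expansion reads
\begin{equation}\label{laplace}
\Delta(x)\Delta(y)\prod_{j,\al}(y_\al-x_j)=\sum_S\epsilon(S)\,\det[p_r(x_j)]_{r\in R}\,\det[p_n(y_\al)]_{n\in S}.
\end{equation}
Here $S$ runs over the $m$-element subsets of $\{0,\dots,M-1\}$, and $R$ is its complement. The sign is $\epsilon(S)=(-1)^{\sum S-\sum S_0}$, where $S_0=\{N,\dots,M-1\}$ is the complement of $R_0=\{0,\dots,N-1\}$.

For the GUE one multiplies (\ref{laplace}) by $\Delta(x)e^{-\sum x_j^2}$ and integrates. By orthogonality only $S_0$ survives, which gives the determinant formula of \cite{BH0}. For the GOE the multiplier will contain $\sgn\Delta(x)$ instead, and the whole problem is to see which terms survive then.

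The only large-$N$ input that we need, apart from Stirling's formula, is the classical sine law for the GUE kernel
\[
K_M(x,y)=\sum_{n<M}\phi_n(x)\phi_n(y)/h_n .
\]
Let $M\to\infty$, with $x_0$ real, $x_0/\sqrt{2M}$ tending to a point of $(-1,1)$, and $\kappa\sim\sqrt{2M-x_0^2}$. Then
\begin{equation}\label{sine}
\frac1\kappa K_M\Big(x_0+\frac\xi\kappa,\,x_0+\frac\eta\kappa\Big)\longrightarrow\frac{\sigma(\xi-\eta)}\pi,
\qquad \sigma(u)=\frac{\sin u}u,
\end{equation}
locally uniformly for $(\xi,\eta)\in\mathbb C^2$. The case $\xi=\eta=0$ is the pointwise semicircle law \cite{M}, a consequence of the Plancherel--Rotach formula \cite[Theorem 8.22.9]{Sz}. Since (\ref{sine}) is often stated only for real arguments, Appendix A deduces it from that case.

\section{Real symmetric matrices and the dual integral}

Let $A$ be real symmetric, with eigenvalues $a_1,\dots,a_N$. Let $B$ be a $k\times k$ quaternionic Hermitian (self-dual) matrix. It is diagonalized by $Sp(k)$, with real eigenvalues $b_1,\dots,b_k$. Its determinant $\Qdet B=\prod b_\al$ is a polynomial in the $2k^2-k$ real coordinates of $B$, and so extends to complex coordinates. Consider
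\begin{equation}
P(A,B)=\prod_{j,\al}(b_\al-a_j)=\prod_\al\det(b_\al-A)=\prod_j\Qdet(B-a_j).
\end{equation}
This is the resultant of the two characteristic polynomials, hence a polynomial in $(A,B)$.

Let $\nabla_A^2$ and $\nabla_B^2$ be the flat Laplacians for the squared norms $\Tr A^2$ and $\tr B^2=\sum b_\al^2$. They commute with conjugation, so it suffices to compute their action on $P$ at diagonal $A$ and $B$. We may assume $P\neq0$ there. Put $g_{j\al}=1/(b_\al-a_j)$ and
\[
U=\sum_j\sum_{\al<\beta}g_{j\al}g_{j\beta},\qquad V=\sum_\al\sum_{j<l}g_{j\al}g_{l\al}.
\]
Move a distance $t$ along one orthonormal coordinate. An off-diagonal coordinate creates two entries of modulus $|t|/\sqrt2$, so it affects only a $2\times2$ block in each determinant. Thus $P$ is multiplied by the following factors:
\[
\begin{array}{llll}
A_{jj}: & \prod_\al(1-t\,g_{j\al}),\qquad & A_{jl}: & \prod_\al(1-\tfrac12t^2g_{j\al}g_{l\al}),\\[4pt]
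B_{\al\al}: & \prod_j(1+t\,g_{j\al}), & B_{\al\beta}: & \prod_j(1-\tfrac12t^2g_{j\al}g_{j\beta}).
\end{array}
\]
The entry $A_{jl}$ has one real component, and $B_{\al\beta}$ has four. Adding the second derivatives gives
\begin{equation}\label{heat}
\nabla_A^2P=(2U-V)P,\qquad \nabla_B^2P=(2V-4U)P=-2\nabla_A^2P .
\end{equation}

Now let $Y$ be a $k\times k$ quaternionic Hermitian matrix with density proportional to $\exp(-N\tr Y^2)$. The orthonormal coordinates of $X$ and $Y$ are independent centred Gaussians, of variance $1/N$ and $1/(2N)$ respectively. Gaussian averaging of a polynomial is a heat operator, whose series terminates. Since the two Laplacians commute, (\ref{heat}) gives
\begin{equation}\label{dual0}
\langle P(A+X,B)\rangle_X=e^{\nabla_A^2/(2N)}P=e^{-\nabla_B^2/(4N)}P=\langle P(A,B+iY)\rangle_Y .
\end{equation}
Taking $A=0$ and $B=\Lambda={\rm diag}(\la_1,\dots,\la_k)$, we obtain the duality
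\begin{equation}\label{dual}
F_k(\la_1,\dots,\la_k)=\big\langle\Qdet(\Lambda+iY)^N\big\rangle_Y .
\end{equation}
Both sides are polynomials, so the $\la_\al$ may be complex. For $N=1$ and $k=2$ the right side is $\la_1\la_2+\langle|Y_{12}|^2\rangle=\la_1\la_2+1$, as it should be.

\section{Correlations at finite $N$}

The eigenvalues $x_j$ of $\sqrt N X$ have density proportional to $|\Delta(x)|e^{-\sum x_j^2/2}$ \cite{M}. Take $m=2k$, $M=N+2k$ and $y_\al=\sqrt N\la_\al$ in (\ref{laplace}). Multiply by $\sgn\Delta(x)\,e^{-\sum x_j^2/2}$ and integrate. This gives
\begin{equation}\label{expansion}
N^{Nk}\Delta(y)\,F_{2k}=\sum_S\epsilon(S)\,\frac{T(R)}{T(R_0)}\,\det[p_n(y_\al)]_{n\in S},
\end{equation}
where, for $R=\{r_1<\dots<r_N\}$,
\[
T(R)=\int_{\mathbb R^N}\sgn\Delta(x)\,\phi_{r_1}(x_1)\cdots\phi_{r_N}(x_N)\,dx .
\]
This integral is antisymmetric in the indices $r_j$, and $N!\,T(R_0)>0$ is the normalization of the density.

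As a function of $x_1$, $\sgn\Delta(x)$ is a step function. At $x_1=x_j$, the signs involving $x_1$ and $x_l$ cancel those involving $x_j$ and $x_l$, up to a constant sign. The jump is therefore $-2(-1)^j\sgn\Delta(x^{(j)})$, where $x^{(j)}$ omits both $x_1$ and $x_j$. Integration by parts gives
\begin{equation}\label{parts}
\int\sgn\Delta(x)\,\phi_n'(x_1)\,dx_1=2\sum_{j=2}^N(-1)^j\,\phi_n(x_j)\,\sgn\Delta(x^{(j)}).
\end{equation}
The $j$th term depends on $x_j$ \emph{only through $\phi_n(x_j)$}. By orthogonality, (\ref{parts}) thus integrates to zero against any product $\phi_{r_2}(x_2)\cdots\phi_{r_N}(x_N)$ in which the index $n$ does not occur.

Insert $\phi_n'=\frac n2\phi_{n-1}-\phi_{n+1}$ and use antisymmetry. Whenever $n\notin R$ and $n+1\in R$, we find
\begin{equation}\label{hop}
T(R)=\begin{cases}0&\text{if $n=0$ or $n-1\in R$},\\[2pt] \dfrac n2\,T(R')&\text{otherwise},\end{cases}
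\end{equation}
where $R'$ is $R$ with $n+1$ replaced by $n-1$. No sign appears, because the order of the indices is unchanged. Every $R\ne R_0$ admits such an $n$, and the move lowers $\sum R$. Hence (\ref{hop}) determines all the ratios $T(R)/T(R_0)$.

The solution is easy to write down. Call $S$ \emph{paired} if it is a disjoint union of pairs $\{n_l,n_l+1\}$; such a decomposition is unique. Put $w(S)=\prod_l1/h_{n_l}$ if $S$ is paired, and $w(S)=0$ otherwise. Then $w$ obeys the same recursion. In the first case of (\ref{hop}), the element $n$ has no neighbour in $S$, so $w(S)=0$. In the second case, $S$ is paired exactly when the complement $S'$ of $R'$ is. The pair $\{n-1,n\}$ is then replaced by $\{n,n+1\}$, and $h_n/h_{n-1}=n/2$. Therefore
\[
T(R)/T(R_0)=w(S)/w(S_0).
\]
Moreover $\sum S\equiv k\pmod 2$ for every paired set, so $\epsilon(S)=1$ in all the surviving terms.

To sum (\ref{expansion}), let $v_n=(p_n(y_\al))_\al\in\mathbb C^{2k}$ and $\omega=\sum_{n=0}^{M-2}v_n\wedge v_{n+1}/h_n$. Multiplying out gives
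\[
\omega^k/k!=\sum_Sw(S)\bigwedge\nolimits_{n\in S}v_n .
\]
By definition, the single coordinate of $\omega^k/k!$ is the Pfaffian of the matrix of $\omega$. Hence, for every $N$ and $k$,
\begin{equation}\label{pf}
F_{2k}(\la_1,\dots,\la_{2k})=N^{-Nk}\Big(\prod_{l=0}^{k-1}h_{N+2l}\Big)\,\frac{\Pf[\Omega(y_\al,y_\beta)]_{\al,\beta=1}^{2k}}{\Delta(y)},
\end{equation}
with
\[
\Omega(x,y)=\sum_{n=0}^{M-2}\frac{p_n(x)p_{n+1}(y)-p_{n+1}(x)p_n(y)}{h_n}.
\]
Since $(\partial_x+x)\phi_n/h_n=2\phi_{n-1}/h_{n-1}$ by (\ref{herm}), this kernel is a derivative of the unitary one:
\begin{equation}\label{omega}
e^{-(x^2+y^2)/2}\,\Omega(x,y)=\tfrac12(\partial_x-\partial_y+x-y)\,K_M(x,y).
\end{equation}
For $N=k=1$, (\ref{pf}) gives $\la_1\la_2+1$ again. The odd functions are also determined, since $F_{2k-1}$ is the coefficient of $\la_{2k}^N$ in $F_{2k}$.

\section{The Dyson limit}

Fix $k$ and $\la\in(-\sqrt2,\sqrt2)$, write $\rho=\rho(\la)$, and set $\la_\al=\la+\xi_\al/(\pi N\rho)$. Then $y_\al=x_0+\xi_\al/\kappa$, with $x_0=\sqrt N\la$ and $\kappa=\pi\rho\sqrt N$, so (\ref{sine}) applies. A locally uniform limit of entire functions may be differentiated. Thus (\ref{omega}) gives
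\[
\kappa^{-2}\,e^{-(y_\al^2+y_\beta^2)/2}\,\Omega(y_\al,y_\beta)\longrightarrow\sigma'(\xi_\al-\xi_\beta)/\pi .
\]
We insert this in (\ref{pf}), together with $\Delta(y)=\kappa^{k-2k^2}\Delta(\xi)$.

Division by $\Delta(\xi)$ preserves locally uniform convergence. Indeed the Pfaffians are antisymmetric, so the quotients are entire. On the torus $|\xi_\al|=\al r$, with $r\ge1$, we have $|\Delta(\xi)|\ge1$, and the maximum principle carries the convergence to the polydisc inside.

The remaining constant is $N^{-Nk}\pi^{-k}\kappa^{2k^2+k}\prod_lh_{N+2l}$, and Stirling's formula gives
\[
h_{N+2l}\sim\pi\sqrt{2N}\,\Big(\frac N{2e}\Big)^N\Big(\frac N2\Big)^{2l}.
\]
Collecting the factors, we obtain, locally uniformly for $\xi\in\mathbb C^{2k}$,
\begin{equation}\label{limit}
\frac{(2e)^{Nk}\,e^{-\frac N2\sum\la_\al^2}}{N^{2k^2}(\sqrt2\,\pi\rho)^{2k^2+k}}\;F_{2k}(\la_1,\dots,\la_{2k})\longrightarrow
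G_k(\xi)=2^{k-2k^2}\,\frac{\Pf[\sigma'(\xi_\al-\xi_\beta)]}{\Delta(\xi)} .
\end{equation}
The limit does not depend on $\la$. For two points, with $u=\xi_1-\xi_2=\pi N\rho\,(\la_1-\la_2)$, it is
\[
G_1=\frac12\Big(\frac{\sin u}{u^3}-\frac{\cos u}{u^2}\Big),
\]
the half-integer Bessel function found in \cite{BH}.

\section{Moments}

The convergence in (\ref{limit}) includes $\xi=0$, so we only have to evaluate $G_k(0)$. Expand
\[
\sigma'(\xi-\eta)=\int_0^1t\,(\cos t\xi\,\sin t\eta-\sin t\xi\,\cos t\eta)\,dt=\sum_{a,b\ge0}c_{ab}\,\xi^a\eta^b .
\]
The $c_{ab}$ are antisymmetric and vanish when $a+b$ is even. The others are given by
\[
c_{2i,2j+1}=\frac{(-1)^{i+j}}{(2i)!\,(2j+1)!\,(2i+2j+3)} .
\]
Expand the Pfaffian in (\ref{limit}) in wedge products as before, now with the vectors $(\xi_\al^a)_\al$. Its term of lowest degree uses the exponents $0,\dots,2k-1$, and equals $\Delta(\xi)\Pf[c_{ab}]_{a,b<2k}$. This last Pfaffian is $\det[c_{2i,2j+1}]_{i,j<k}$. Cauchy's determinant, followed by $\prod_{j<k}j!\,(k+j)!=\prod_{a<2k}a!$, gives
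\begin{align*}
\det\Big[\frac1{2i+2j+3}\Big]_{i,j<k}
&=\frac{\prod_{i<j}(2j-2i)^2}{\prod_{i,j}(2i+2j+3)}
=\prod_{j=0}^{k-1}(2^jj!)^2\,\frac{2^k\,(k+j)!\,(2j+1)!}{j!\,(2k+2j+1)!}\\
&=2^{2k^2-k}\,\gamma_k\prod_{a<2k}a!\,,
\qquad\quad \gamma_k=\prod_{l=1}^k\frac{(2l-1)!}{(2k+2l-1)!}.
\end{align*}
Thus $G_k(0)=\gamma_k$, the constant found by Keating and Snaith for the circular orthogonal ensemble \cite{KS}, and
\begin{equation}\label{moments}
\big\langle\det(\la-X)^{2k}\big\rangle\sim\gamma_k\,N^{2k^2}\big(\sqrt2\,\pi\rho(\la)\big)^{2k^2+k}\,\big(e^{\la^2}/2e\big)^{Nk}.
\end{equation}
In \cite{BH} the exponential factor is left out, and $2\pi\rho$ stands in place of $\sqrt2\,\pi\rho$. The latter is $2\pi$ times the density for a spectrum rescaled to $[-2,2]$. The normalization in (\ref{moments}) agrees with \cite{DL,SF}.

\section{Inclusion of an external source}

The probability density proportional to $\exp(-\frac N2\Tr X^2+N\Tr AX)$ is the GOE translated by $A$. Denote its average by $\langle\ \rangle_A$. Then (\ref{dual0}) already says that
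\begin{equation}\label{source}
\Big\langle\prod_{\al=1}^k\det(\la_\al-X)\Big\rangle_A=\Big\langle\prod_{j=1}^N\Qdet(\Lambda-a_j+iY)\Big\rangle_Y .
\end{equation}
If all the $\la_\al$ equal $\la$, the right side involves only the eigenvalues $t_\al$ of $Y$. Their density is $Z^{-1}\Delta(t)^4e^{-N\sum t_\al^2}$, with $Z$ a normalizing constant \cite{M}. Substituting $t_\al\to i\la-t_\al$ and shifting the contours back to the real line gives the integral formula of \cite{BH}:
\[
\big\langle\det(\la-X)^k\big\rangle_A=\frac{(-i)^{Nk}e^{Nk\la^2}}Z\int_{\mathbb R^k}\prod_{\al,j}(t_\al-ia_j)\,\Delta(t)^4\,e^{-N\sum t_\al^2+2iN\la\sum t_\al}\,dt .
\]

\section{Summary}

We have proved the following form of the result of Br\'ezin and Hikami.

\medskip\noindent{\bf Theorem.} {\it
{\rm(i)} For all $N,k\ge1$, all complex $\la_\al$ and every real symmetric source $A$, the duality (\ref{source}) holds. In particular $F_k=\langle\Qdet(\Lambda+iY)^N\rangle_Y$.

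{\rm(ii)} Fix $k\ge1$ and $|\la|<\sqrt2$, and let $\la_\al=\la+\xi_\al/(\pi N\rho(\la))$. As $N\to\infty$ through all integers,
\[
F_{2k}(\la_1,\dots,\la_{2k})=\frac{e^{\frac N2\sum\la_\al^2}}{(2e)^{Nk}}\,N^{2k^2}\big(\sqrt2\,\pi\rho(\la)\big)^{2k^2+k}\,\big(G_k(\xi)+o(1)\big),
\]
locally uniformly for $\xi\in\mathbb C^{2k}$. The entire function $G_k$ is given by (\ref{limit}) and does not depend on $\la$. At coinciding points it equals $\gamma_k=\prod_{l=1}^k(2l-1)!/(2k+2l-1)!$.}

\medskip
The two parts are independent of each other. The first rests on the count (\ref{heat}) of one real against four quaternionic directions. The second rests on the integration by parts (\ref{parts}), after which the orthogonal problem needs no analysis beyond the sine law of the unitary one.

\section*{Appendix A: The sine law for complex arguments}

Put $\psi=\phi_M/\sqrt{h_M}$. By the Christoffel--Darboux formula and (\ref{herm}),
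\[
2K_M(x,y)=\frac{\psi(x)\psi'(y)-\psi'(x)\psi(y)}{x-y}-\psi(x)\psi(y),\qquad \psi''=(x^2-2M-1)\psi .
\]
So $u(\xi)=\psi(x_0+\xi/\kappa)$ satisfies $u''=-(1+o(1))u$, with the $o(1)$ locally uniform on $\mathbb C$. Write $u(0)=r\cos\theta$ and $u'(0)=r\sin\theta$, where $r>0$ and the real angle $\theta$ depend on $M$. Gronwall's inequality along rays gives $u/r=\cos(\xi-\theta)+o(1)$ and $u'/r=-\sin(\xi-\theta)+o(1)$, locally uniformly. Substituting, and dividing by $\xi-\eta$ with the maximum principle as in Section 5, we get
\[
K_M(x_0+\xi/\kappa,\,x_0+\eta/\kappa)=\tfrac12\kappa^2r^2\big(\sigma(\xi-\eta)+o(1)\big).
\]
The semicircle law $K_M(x_0,x_0)\sim\kappa/\pi$ shows that $\frac12\kappa^2r^2\sim\kappa/\pi$, which proves (\ref{sine}).

\end{document}
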